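\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Weakly successively almost positive links]{Strong quasipositivity and signature of weakly successively almost positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link is strongly quasipositive if it has a diagram whose negative crossings all lie on one overarc, and we read off its genus from any such diagram. The signature of these links is bounded below linearly in the genus, whatever the number of negative crossings, and each algebraic concordance class contains only finitely many such knots. This answers questions of Ito and Stoimenow and removes the additional hypotheses from their theorems on link polynomials and on concordance.
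\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Positive links, those with a diagram free of negative crossings, are strongly quasipositive by work of Rudolph \cite{Ru99} and Nakamura \cite{Na}. Feller, Lewark and Lobb \cite{FLL} showed that one negative crossing may be allowed. Two may not, as the figure-eight knot shows, unless one restricts their position.

Ito and Stoimenow \cite{IS} call a diagram \emph{weakly successively almost positive} (\emph{w.s.a.p.}) if a single overarc contains all of its negative crossings. A w.s.a.p.\ link is a link with such a diagram. They extended to this class many properties of the Conway and HOMFLY polynomials and of the signature of positive links. Two restrictions remained. The sharp forms of their polynomial theorems assume that the Bennequin inequality is an equality for the link. Their signature estimate and their concordance finiteness theorem need the number of negative crossings to be small compared with the genus.

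They name as the main open problem whether w.s.a.p.\ links are strongly quasipositive, or at least Bennequin-sharp or quasipositive \cite[Question 12.1]{IS}, and announce a partial treatment in a sequel. Beyond almost positive links, strong quasipositivity was known for Ito's good successively almost positive links \cite{Ito}. Recently Iida and Suzuki \cite{IiSu} proved that every Bennequin-sharp link is strongly quasipositive. This makes the first two versions of the problem equivalent without deciding them, and we do not use it.

\subsection{Summary of results and organization of the paper}

Deleting the overarc from a w.s.a.p.\ diagram leaves a diagram $Q$ with two endpoints and $c(Q)$ crossings, all positive. Smoothing them gives $s(Q)$ curves, one of which is an arc. Certain crossings, which we call shortcuts, span an interval of this arc, and $m(Q)$ is the largest number of disjoint such intervals (Definition \ref{def:shortcut}). After the preparation in Section \ref{sec:prep}, we prove the following in Section \ref{sec:sqp}.

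\begin{theorem}\label{thm:sqp}
Every w.s.a.p.\ link $L$ is strongly quasipositive. For any $Q$ as above,
\[
\chi(L)=\chi_4(L)=s(Q)-c(Q)+2m(Q).
\]
\end{theorem}

Thus all three parts of \cite[Question 12.1]{IS} have affirmative answers. Section \ref{sec:poly} draws the consequences for link polynomials. In particular the Conway polynomial estimate of \cite[Theorem 6.4]{IS} holds with the genus in place of the slice genus, and \cite[Conjecture 7.3]{IS} is true.

Section \ref{sec:sig} concerns the signature. For a connected reduced diagram $D$ of a non-trivial link, with $c_-(D)$ negative crossings, \cite[Theorem 10.1]{IS} gives
\begin{equation}\label{eq:IS}
\sigma(L)\ge \tfrac1{12}(1-\chi(L))-\tfrac43c_-(D)+\tfrac12,
\end{equation}
improving on Baader, Dehornoy and Liechti \cite{BDL}. We show that for w.s.a.p.\ links a linear bound holds without any term in $c_-(D)$.

\begin{theorem}\label{thm:sig}
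There is an absolute constant $\varepsilon>0$ such that $\sigma(L)\ge\varepsilon\,(1-\chi(L))$ for every w.s.a.p.\ link $L$.
\end{theorem}

Our $\varepsilon$ comes from Ramsey's theorem and is very small, so \eqref{eq:IS} remains better when there are few negative crossings. In Section \ref{sec:conc} we answer \cite[Question 12.5]{IS}.

\begin{theorem}\label{thm:conc}
Only finitely many w.s.a.p.\ knots lie in any one algebraic concordance class, and hence in any one topological or smooth concordance class.
\end{theorem}

This was known for positive knots \cite{BDL}, and for w.s.a.p.\ knots with at most $(\frac18-\delta)g_c+C$ negative crossings, where $g_c$ is the canonical genus and $\delta>0$ and $C$ are fixed \cite[Theorem 10.3]{IS}. Theorems \ref{thm:sig} and \ref{thm:conc} both fail for general strongly quasipositive knots; see \cite[Section 1]{BDL} and \cite{Tr}.

\section{Preparation}\label{sec:prep}

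\subsection{Conventions}

Links are oriented, and $\#L$ is the number of components. We write $\chi(L)$ and $\chi_4(L)$ for the maximal Euler characteristic of a smooth oriented surface without closed components that $L$ bounds in $S^3$ and in $B^4$, respectively. We put
\[
\beta(L)=1-\chi(L).
\]
Then $\beta(L)\ge 1-\#L$ and $\beta(L)\equiv\#L-1\pmod 2$. Both $\beta$ and $\sigma$ are additive under connected sum.

The positive trefoil has $\sigma=2$. We write $L\ge L'$ if $L'$ arises from $L$ by changing positive crossings to negative ones. In that case $\sigma_\omega(L)\ge\sigma_\omega(L')$ for all Levine--Tristram signatures. Band moves respect orientations, and change $\sigma$ and $\chi_4$ by at most $1$. Smoothing a crossing is a band move. A \emph{fission} is a band move that increases the number of components.

In the canonical Seifert surface of a diagram the Seifert discs are horizontal, and an inner disc lies higher than an outer one.

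\subsection{Open diagrams}

An \emph{open diagram} $Q$ is a diagram in $S^2$ of one arc, running from a point $a$ to a point $b$, and possibly some closed components. These are the (multi-)knotoid diagrams of Turaev \cite{Tu}. The \emph{closure} $\wh Q$ is the link obtained by adding an overarc $\gamma$ from $b$ to $a$. It does not depend on the route of $\gamma$. We write $\sigma(Q)$ for $\sigma(\wh Q)$, and so on. We call $Q$ \emph{positive} if all its crossings are. The w.s.a.p.\ links are exactly the closures of positive open diagrams.

Smoothing all $c(Q)$ crossings gives the \emph{Seifert arc} $\Sigma$ from $a$ to $b$ and $s(Q)-1$ Seifert circles. These $s(Q)$ curves are the vertices of the Seifert graph, and the crossings are its edges.

Suppose that $Q$ has no closed components. If a Seifert circle has only one crossing on the side containing $\Sigma$, that crossing can be removed by turning over a disc that misses $a$ and $b$. This preserves positivity and the closure. We call $Q$ \emph{reduced} if there is no such circle. Then every Seifert circle has degree at least $2$, and those of degree $2$ bound bigons. A \emph{twist region} is a maximal chain of crossings joined by such bigons.

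\subsection{Results used}

A link is strongly quasipositive if and only if it bounds a quasipositive Seifert surface. Such a link is quasipositive and Bennequin-sharp.

\begin{theorem}[Rudolph \cite{Ru92,Ru93}]\label{thm:Ru}
A $\pi_1$-injective subsurface of a quasipositive surface is quasipositive. A quasipositive surface $F$ satisfies $\chi(F)=\chi(\partial F)=\chi_4(\partial F)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem B]{FLL}}]\label{thm:FLL}
The canonical surface of a link diagram is quasipositive if and only if the signs of the crossings have positive sum along every cycle of the Seifert graph.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2]{BDL}}]\label{thm:BDL}
A positive link diagram whose Seifert graph has first Betti number $\rho$ represents a link with $\sigma\ge\rho/24$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 4.3, Theorem 6.4, Proposition 6.13]{IS}}]\label{thm:known}
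Let $L$ be w.s.a.p. Then $L\ge$ an unlink, so $\sigma_\omega(L)\ge0$. If $L$ is non-split, then $\sigma(L)\ge\#L-1$, and the Conway polynomial $\nabla_L$ has non-negative coefficients and degree $\beta(L)$.
\end{theorem}

\section{Strong quasipositivity and the genus formula}\label{sec:sqp}

Let $Q$ be a positive open diagram. Smoothing a crossing $x$ leaves two parallel strands. Looking along them, mark a point $p(x)$ on the left one and a point $q(x)$ on the right one. So $x$ lies to the right of the curve through $p(x)$ and to the left of the curve through $q(x)$. Since $x$ is positive, its overpass leads from $p(x)$ to $q(x)$. We order the points of $\Sigma$ from $a$ to $b$.

\begin{definition}\label{def:shortcut}
A crossing $x$ is a \emph{shortcut} if $p(x),q(x)\in\Sigma$ and $p(x)<q(x)$. We denote by $m(Q)$ the largest number of shortcuts whose intervals $[p(x),q(x)]\subset\Sigma$ are pairwise disjoint.
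\end{definition}

Turaev \cite{Tu} constructs a Seifert surface of Euler characteristic $s(Q)-c(Q)$, and Daikoku, Sakai and Takase \cite{DST} derive from this a move that reroutes an overarc. We combine such a rerouting with the idea, used in \cite[Section 2]{FLL} for one negative crossing, of leaving some crossings unsmoothed.

\begin{proof}[Proof of Theorem \ref{thm:sqp}]
\emph{Step 1: choice of shortcuts.}
Let $x_1$ be the shortcut with least $q(x_1)$. Given $x_i$, let $x_{i+1}$ have least $q(x_{i+1})$ among the shortcuts with $p(x_{i+1})>q(x_i)$. Continue as long as possible, obtaining $x_1,\dots,x_m$. Their intervals are disjoint, and the interval of any shortcut contains some $q(x_i)$. Hence $m=m(Q)$.

Smooth all crossings except the $x_i$. The interval of $x_i$ closes up to a circle $C_i$. The remaining pieces $\tau_0,\dots,\tau_m$ of $\Sigma$ join to an embedded arc $\tau$ from $a$ to $b$. It meets $C_i$ only at $x_i$, where it passes over $C_i$ from the left side to the right side. So the $C_i$ are concentric circles separating $a$ from $b$. Put $C_{m+1}=\emptyset$. By the choice of the $x_i$, every other crossing $x$ satisfies
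\begin{equation}\label{eq:greedy}
p(x)\in\tau_i,\quad q(x)\in\tau_i\cup C_{i+1}\quad\Longrightarrow\quad q(x)\in\tau_i,\quad q(x)<p(x).
\end{equation}

\emph{Step 2: the overarc.}
Let $\gamma$ run from $b$ to $a$ closely alongside $\tau$. Keep it on the left of $\tau$ near each point $p(x)\in\tau$, and on the right near each point $q(x)\in\tau$, for $x\notin\{x_1,\dots,x_m\}$. Keep it on the right near each $x_i$. Then $\gamma$ crosses $Q$ only where it changes sides of $\tau$, and once on each $C_i$. Let $D=Q\cup\gamma$. Let $D'$ be $D$ with the $m$ crossings of $\gamma$ with the $C_i$ smoothed.

The Seifert circles of $D'$ are those of $Q$ together with the following. Along $\tau_i$, the crossings of $\gamma$ with $\tau$ divide $\tau\cup\gamma$ into a row of thin circles $v_1,\dots,v_k$, numbered in the direction of $\tau$. If $i<m$, the last of them is merged with $C_{i+1}$ into one Seifert circle $v_k=C'_{i+1}$. If $i>0$, the crossing $x_i$ joins $v_1$ to $C_i'$.

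The $v_j$ and the crossings of $\gamma$ between them form a path $\Pi_i$ in the Seifert graph of $D'$. Call $v_j$ a \emph{$p$-vertex} if $\gamma$ is there on the left of $\tau$, and a \emph{$q$-vertex} otherwise. The two kinds alternate. The points $p(x)$ of $\tau_i$ lie on $p$-vertices, and the points $q(x)$ on $q$-vertices. If $\tau$ points north and $v_j$ is a $p$-vertex, then between $v_j$ and $v_{j+1}$ the arc $\gamma$ passes over $\tau$ from east to west. So this edge is negative. If $v_j$ is a $q$-vertex, the edge is positive. All edges outside the paths $\Pi_i$ are positive.

\emph{Step 3: the canonical surface $F'$ of $D'$ is quasipositive.}
Suppose that a cycle $Z$ of the Seifert graph has sum of signs at most $0$. The circles $C_i'$ separate the sphere, so $Z$ stays in the closure of one of their complementary regions. It therefore uses negative edges of only one path $\Pi_i$.

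Now $Z$ consists of $t\ge1$ disjoint subpaths of $\Pi_i$, possibly single vertices, and $t$ connecting paths made of positive edges outside $\Pi_i$. Each subpath has sum at least $-1$, since its signs alternate. Hence each subpath has sum exactly $-1$, and each connecting path is a single edge. In particular, the vertex $v_j\in Z$ of least index is a $p$-vertex, and some crossing $x$ of $Q$ joins it to a vertex $v_l$ with $l>j$. Then $p(x)\in\tau_i$, $q(x)\in\tau_i\cup C_{i+1}$ and $p(x)<q(x)$, contradicting \eqref{eq:greedy}. By Theorem \ref{thm:FLL}, $F'$ is quasipositive.

\emph{Step 4: cutting $F'$.}
If $m>0$, put $\infty$ on the left side of $C_1'$. Then the Seifert disc $\Delta_i$ of $C_i'$ covers the right side of $C_i'$ and lies beneath the part of the diagram on that side. Take coordinates near $x_i=(0,0)$ in which $\tau$ runs up the vertical axis, $\gamma$ runs down the vertical line through $(1,0)$, and $C_i$ runs leftwards along the horizontal axis. In $D'$, the strand coming down $\gamma$ turns west at $(1,0)$ and passes under $\tau$. The strand coming from the east turns south at $(1,0)$.

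Cut $\Delta_i$ along an arc from $(-1,0)$ to $(2,0)$ through the upper half plane. This arc lies beneath $\tau$ and $\gamma$. The outer edge of the cut continues $C_i$ from east to west, under $\gamma$ and $\tau$. The strand coming down $\gamma$ crosses over that edge. It then passes under $\tau$ westwards, returns under $\tau$ and under itself along the inner edge of the cut, and leaves southwards along $\gamma$. A Reidemeister II move and a Reidemeister I move straighten this strand, and we recover $D$ near $x_i$.

Making this cut for every $i$ gives a Seifert surface $F$ of $L=\wh Q$. Since $F'$ is $F$ with $m$ one-handles attached, $F$ is quasipositive by Theorem \ref{thm:Ru}. If $\gamma$ crosses $\tau$ a total of $n$ times, then $D'$ has $c(Q)+n$ crossings and $(s(Q)-1)+(n+m+1)$ Seifert circles. So
\[
\chi(F)=\chi(F')+m=s(Q)-c(Q)+2m,
\]
and Theorem \ref{thm:Ru} gives the formula.
\end{proof}

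Since $\chi=\chi_4$ for w.s.a.p.\ links, we obtain the following.

\begin{corollary}\label{cor:lip}
If two w.s.a.p.\ links differ by a band move, their values of $\beta$ differ by at most $1$. If they differ by a crossing change, these values differ by at most $2$.
\end{corollary}

\section{Application to link polynomials}\label{sec:poly}

Let $a_j(L)$ be the coefficient of $z^j$ in $\nabla_L$, let $V_L$ be the Jones polynomial, and normalize the HOMFLY polynomial by $P_{L_+}=v^2P_{L_-}+vzP_{L_0}$.

\begin{theorem}\label{thm:poly}
Let $L$ be a non-split w.s.a.p.\ link of genus $g$, and let $\beta=\beta(L)$.
\begin{itemize}
\item[(i)] $a_{\#L-1+2i}(L)\ge\binom{g}{i}$ for all $i$.
\item[(ii)] $\min\deg_vP_L=\max\deg_zP_L=2\min\deg_tV_L=\beta$.
\item[(iii)] The coefficient of $z^\beta$ in $P_L$ is $v^\beta h_L(v^2)$, where $h_L(u)=1+h_1u+\dots+h_du^d$ with $d\ge0$ and all $h_j>0$.
\item[(iv)] $L$ is fibered if and only if $h_L=1$, and if and only if the coefficient of $t^{\beta/2+1}$ in $V_L$ vanishes.
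\end{itemize}
\end{theorem}

Connected sums of positive trefoils and Hopf links give equality in (i). Parts (iii) and (iv) settle \cite[Conjecture 7.3]{IS} and the gap-free property asked for in \cite[Question 12.4]{IS}.

\begin{proof}
For Bennequin-sharp w.s.a.p.\ links, \cite[Theorem 8.1]{IS} gives (i), and gives (ii) and $h_L(0)=1$ even in the split case. By Theorem \ref{thm:sqp} it applies to all w.s.a.p.\ links.

For (iii) we use induction on the complexity of \cite[Section 5]{IS}, starting from the unknot. By \cite[Theorem 5.4, Lemma 5.5]{IS} there are two cases. In the first, $L$ is a connected sum of a positive Hopf link, which has $h=1$, and two simpler non-split w.s.a.p.\ links. Then (iii) follows because $h$ is multiplicative.

In the second, $L=L_+$ belongs to a skein triple in which $L_-$ and $L_0$ are simpler non-split w.s.a.p.\ links. By (ii), $v^2P_{L_-}$ contains no power of $vz$, and the only one in $vzP_{L_0}$ is $(vz)^{\beta(L_0)+1}$. Hence $\beta(L_0)=\beta-1$, and comparing $z$-degrees gives $\beta(L_-)\le\beta$. So $h_L$ equals $h_{L_0}$ or $h_{L_0}+uh_{L_-}$, and neither has a gap.

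Part (iv) is deduced from Bennequin-sharpness and the absence of gaps in \cite[Theorem 8.1, Remark 8.2]{IS}.
\end{proof}

\section{General signature estimate}\label{sec:sig}

Regard an open diagram as drawn on a cylinder with ends at $a$ and $b$. Where the cylinder is wide, the overarc can be chosen with relatively few crossings, and Theorem \ref{thm:BDL} applies. Where it is long and thin, we find many independent contributions to the signature.

\subsection{The excess}

Let $F$ be a connected Seifert surface of $L$, and let $\Phi$ be its symmetrized Seifert form, with nullity $\eta(L)$ and $n_\pm(\Phi)$ positive and negative eigenvalues. We call the even integer
\[
e(L)=\sigma(L)+\eta(L)-\#L+1=2\bigl(g(F)-n_-(\Phi)\bigr)
\]
the \emph{excess} of $L$. It vanishes on unlinks and is additive under connected sum and split union. Since $\eta(L)\le\#L-1$, we have $e(L)\le\sigma(L)$.

For a crossing $x$, let $u_x\colon H_1(F)\to\Z$ count algebraically the passages through the band of $x$ in the canonical surface. Changing $x$ from negative to positive adds $2u_x^2$ to $\Phi$, and smoothing $x$ restricts $\Phi$ to $\ker u_x$. Thus $L\ge L'$ implies $e(L)\ge e(L')$. In particular $e\ge0$ for w.s.a.p.\ links. A band move adds or deletes one row and column of a suitable Seifert matrix, so it changes $\sigma+\eta$ by $\pm1$. Hence a fission does not increase $e$.

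\begin{lemma}\label{lem:base}
Let $Q$ be a positive open diagram with arc $\tau$. Suppose that its closed components form a diagram $U$, possibly empty, whose own Seifert graph is a forest. If $L=\wh Q$ has $e(L)=0$, then $\beta(L)\le\#L-1$.
\end{lemma}

\begin{proof}
We use induction on $c(Q)+\#L$. The diagram $U$ consists of pairwise disjoint unknot diagrams $O_1,\dots,O_r$, where $r=\#L-1$. Call a crossing where $O_j$ passes over $\tau$ a \emph{tooth} of $O_j$, and let $\ell_j$ be their number. A component without teeth is a split unknot and can be deleted. So we assume that all $\ell_j>0$. The component $T=\tau\cup\gamma$ has $\operatorname{lk}(T,O_j)=\ell_j$, so $L$ is non-split.

We may assume that $\tau$ has a crossing. Shortening $\tau$ past its last crossing gives a link $L_-\le L$ that differs from $L$ by at most one crossing change. Then $e(L_-)=0$, so $\beta(L_-)\le r$ by induction. By Corollary \ref{cor:lip} it remains to exclude $\beta(L)=r+2$. In that case $\nabla_L=z^r(k_0+k_1z^2)$, where $k_1>0$ by Theorem \ref{thm:known} and $k_0=\ell_1\cdots\ell_r$ by the spanning tree formula of \cite{Ho}.

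Let $F$ be the canonical surface of $Q\cup\gamma$, with form $\Phi$ on $H=H_1(F)$. Since $n_-(\Phi)=g(F)$, evaluating $\nabla_L$ at $z=2\sqrt{-1}$ gives
\begin{equation}\label{eq:det}
2^r(k_0-4k_1)=(-1)^{g(F)}\det\Phi=|\det\Phi|.
\end{equation}
For $r=0$ the left side is negative, which is absurd. For $r>0$ we shall contradict \eqref{eq:det} by showing that $|\det\Phi|=2^rk_0$.

\emph{Step 1: comparison with an unlink.}
Change all teeth, obtaining a diagram $D_0$ of the split union $T\sqcup U$. Then $e(T)=0$, so $T$ is unknotted by induction, and $D_0$ represents an unlink. Its form $\Phi_0$ on $H$ has signature $0$ and a radical $R$ of rank $r$. Moreover $n_-(\Phi_0)=n_-(\Phi)$ and $\Phi=\Phi_0+2\sum_xu_x^2$, the sum being over the teeth.

Choose one tooth $x_j$ on each $O_j$. Smoothing these in $D_0$ gives the unknot, because each $O_j$ lies below $T$ and can be retracted along its band. So $\Phi_0$ is unimodular on $H'=\bigcap_j\ker u_{x_j}$, we have $H=H'\oplus R$, and the $u_{x_j}|_R$ form a basis of $\operatorname{Hom}(R,\Z)$.

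Let $x$ be another tooth of $O_j$. If $u_x|_R$ and $u_{x_j}|_R$ were independent, then $\Phi_0+2u_x^2+2u_{x_j}^2$ would have nullity $r-2$. But the corresponding link has at least $r$ split factors, and so has nullity at least $r-1$. Both functionals are primitive, as $x_j$ was arbitrary. After adjusting signs we thus have $u_x|_R=u_{x_j}|_R$.

Let $n=\sum\ell_j$, and index the coordinates of $\Z^n$ by the teeth. Let $A\subset\Z^n$ consist of the vectors whose coordinates sum to zero over the teeth of each $O_j$. For $y\in A$ the functional $u_y=\sum y_xu_x$ vanishes on $R$, so $u_y=\Phi_0(\xi_y,\cdot)$ for a unique $\xi_y\in H'$. Define an integral form on $A$ by
\[
\Lambda(y,y')=y\cdot y'+2\Phi_0(\xi_y,\xi_{y'}).
\]

Consider the quadratic form $\Phi_0(\xi,\xi)+2u_y(\xi)-\frac12\,y\cdot y$ on $H\oplus\Z^n$. Completing the square in $y$ turns it into $\Phi\oplus(-\frac12I_n)$. Alternatively, complete the square in $H'$ and pair $R$ with the coordinates of the $x_j$. This turns it into the sum of $\Phi_0|_{H'}$, of $r$ hyperbolic planes, and of $-\frac12\Lambda$. Both substitutions have determinant $\pm1$. Hence
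\[
n_-(\Phi)+n=n_-(\Phi_0)+r+n_+(\Lambda),\qquad |\det\Phi|=2^r|\det\Lambda|.
\]
As $A$ has rank $n-r$, the form $\Lambda$ is positive definite.

\emph{Step 2: computation of $\Lambda$.}
Let $x,x'$ be teeth of one $O_j$ with no other tooth of $O_j$ between them on $\tau$. Let $\zeta\in A$ be the difference of their coordinate vectors. Let $L'$ be the link obtained from $D_0$ by smoothing $x$ and $x'$. Its signature is that of $\Phi_0$ on the orthogonal complement of $\xi_\zeta$ in $H'$. So $\Phi_0(\xi_\zeta,\xi_\zeta)>0$ would give $\sigma(L')=-1$.

On the other hand, the $O_i$ with $i\neq j$ are split unknots in $L'$. Once they are deleted, all negative crossings are overpasses of the arc of $T$ that runs from $x'$ through $\gamma$ to $x$. By changing positive crossings we can make this arc lie above everything else and have a single maximum. It can then be replaced by an overarc, which gives a w.s.a.p.\ diagram. Hence $\sigma(L')\ge0$, and $\Phi_0(\xi_\zeta,\xi_\zeta)\le0$. Since $\Lambda$ is positive definite, $\Lambda(\zeta,\zeta)=2$.

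The vectors $\zeta$ form a basis of $A$, whose Gram matrix for the dot product is the Cartan matrix of type $A_{\ell_1-1}\oplus\dots\oplus A_{\ell_r-1}$. The Gram matrix of $\Lambda$ has the same diagonal and is congruent to it modulo $2$. By definiteness its other entries lie in $\{0,\pm1\}$. The two matrices are therefore tridiagonal and differ only in the signs of off-diagonal entries. So $\det\Lambda=\ell_1\cdots\ell_r=k_0$, as required.
\end{proof}

\subsection{Cuts}

Fix $w=5000$. All constants in $O(\cdot)$ are absolute. A \emph{cut} of a positive open diagram $Q$ is a simple closed curve that separates $a$ from $b$, avoids the crossings, and meets $Q$ transversely in at most $w$ points. Disjoint cuts are ordered from $a$ to $b$.

Choose a point where $Q$ crosses a cut $\lambda$ towards $b$. The other intersection points cancel algebraically, so they can be removed in adjacent pairs by at most $w$ band moves along $\lambda$. The closure then becomes a connected sum of the closures of two positive open diagrams. Doing this along two cuts $\lambda<\mu$ gives three factors, and we denote the middle one by $Q[\lambda,\mu]$.

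The choices affect $\sigma$ and $\beta$ of $Q[\lambda,\mu]$ only by $O(1)$. Indeed, one version is turned into another by $O(1)$ band moves along parallel copies of the cuts, which split off only crossingless factors, and Corollary \ref{cor:lip} applies. In the same way there is a constant $c_0\ge1$ such that, for $\lambda<\mu<\nu$ and $f\in\{\sigma,\beta\}$,
\begin{equation}\label{eq:add}
\bigl|f(Q[\lambda,\nu])-f(Q[\lambda,\mu])-f(Q[\mu,\nu])\bigr|\le c_0.
\end{equation}
If $Q$ has no closed components, each piece has $O(1)$ components, and so has $\sigma\ge0$ and $\beta\ge-O(1)$. Passing to a smaller annulus then increases $\sigma$ and $\beta$ by at most $O(1)$.

\begin{proposition}\label{prop:chain}
For every $S\ge1$ there are $B$ and $N$ with the following property. Let $Q$ be a positive open diagram without closed components, and let $\lambda_1<\dots<\lambda_N$ be cuts with $\beta(Q[\lambda_i,\lambda_{i+1}])\ge B$ for all $i$. Then $\sigma(Q[\lambda_1,\lambda_N])>S$.
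\end{proposition}

\begin{proof}
Suppose that $\sigma(Q[\lambda_1,\lambda_N])\le S$, and let $n$ be large in terms of $S$. Colour a pair $i<j$ by the number of arcs of $Q$ in the annulus between $\lambda_i$ and $\lambda_j$ that join its two boundary circles. There are at most $w$ colours. If $N$ is large, Ramsey's theorem gives $5n-1$ cuts all of whose pairs have the same colour. Rename them $\lambda_1,\dots,\lambda_{5n-1}$. The assumed inequalities persist up to $O(1)$.

Choose an arc $\tau$ of $Q$ that traverses the annulus from $\lambda_1$ to $\lambda_{5n-1}$. By the choice of the cuts, it traverses the annulus between any two of them exactly once. Therefore
\begin{equation}\label{eq:noreturn}
\text{after reaching $\lambda_{i+1}$, the arc $\tau$ never returns to $\lambda_i$.}
\end{equation}

Form $Q[\lambda_1,\lambda_{5n-1}]$ so that its arc is $\tau$, and let $U$ be the diagram of its closed components. Lifting $\tau$ above $U$ shows that $\sigma(U)=O(S)$. By Theorem \ref{thm:BDL}, smoothing $O(S)$ crossings turns $U$ into a diagram $U'$ whose Seifert graph is a forest. The positive open diagram $Q'=\tau\cup U'$ has $O(S)$ components, and
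\begin{equation}\label{eq:esmall}
e(Q')\le\sigma(Q')=O(S).
\end{equation}

We now break $Q'$ into $n$ summands without increasing the excess. For $1\le j<n$, let $\kappa_j$ be the part of $\tau$ from its first point $y_j$ on $\lambda_{5j-1}$ to its last point on $\lambda_{5j+1}$. Divide $\kappa_j$ into two halves at its first point $y_j'$ on $\lambda_{5j}$. By \eqref{eq:noreturn}, the interior of the first half lies strictly between $\lambda_{5j-2}$ and $\lambda_{5j}$, and the second half lies strictly between $\lambda_{5j-1}$ and $\lambda_{5j+2}$. The rest of $\tau$ consists of arcs $\tau_0,\dots,\tau_{n-1}$, with $\tau_j$ between $\lambda_{5j+1}$ and $\lambda_{5j+4}$.

Put the diagram near height $0$ and the closing overarc at height $3$. Let $\kappa_j$ rise vertically at $y_j$ to height $1$, climb steadily to height $2$ along its first half, drop vertically at $y_j'$ to height $1$, and descend steadily to height $0$ along its second half. As $Q'$ is positive, this changes only positive crossings. Each half is monotone in height. So we may move it by any homotopy of its projection that fixes its ends and stays in the annulus just specified, where it cannot meet a vertical segment or another $\kappa_i$. In this way $\kappa_j$ becomes an embedded overarc between $\lambda_{5j-1}$ and $\lambda_{5j+1}$ that meets $\lambda_{5j}$ once.

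Next we make $U'$ disjoint from $\lambda_{5j}$. The regions complementary to the Seifert circles of $U'$ form a tree, in which $\lambda_{5j}$ traces a closed walk. So if $\lambda_{5j}$ meets $U'$, two consecutive intersection points lie on the same Seifert circle. Perform the band move between them along $\lambda_{5j}$, beneath the overarcs. It splits a vertex of the Seifert forest in two. The result is a forest with one more tree, so the move is a fission. Repeating this leaves diagrams $U_0,\dots,U_{n-1}$ separated by the $\lambda_{5j}$, each with a forest as Seifert graph.

The link is now a connected sum of the closures $L_j$ of the positive open diagrams $\tau_j\cup U_j$. Hence $e(Q')\ge\sum_je(L_j)$. Each $L_j$ has $O(S)$ components. Between $\lambda_{5j+2}$ and $\lambda_{5j+3}$, the diagram $\tau_j\cup U_j$ agrees with $Q$ except for $O(S)$ smoothings. Cutting along these two curves and using Corollary \ref{cor:lip}, we get $\beta(L_j)\ge B-O(S)$. If $B$ is large in terms of $S$, then $\beta(L_j)>\#L_j-1$, and Lemma \ref{lem:base} gives $e(L_j)\ge2$. So $e(Q')\ge2n$, which contradicts \eqref{eq:esmall}.
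\end{proof}

\subsection{Proof of the signature estimate}

\begin{proof}[Proof of Theorem \ref{thm:sig}]
We first treat a non-trivial w.s.a.p.\ knot $K$. Lemma \ref{lem:base} with $U=\emptyset$ gives $\sigma(K)\ge2$, which is \cite[Theorem 9.1]{IS}. So it suffices to show that $\beta(K)=O(\sigma(K)+1)$.

\emph{Step 1: reduction.}
Among positive open diagrams without closed components that have $\beta=\beta(K)$ and $\sigma\le\sigma(K)$, let $Q$ have the fewest crossings. It is reduced. No twist region has five or more crossings. Otherwise we could remove two of them by a crossing change, which does not increase $\sigma$. This would preserve $s-c$ and the shortcuts, and hence $\beta$ by Theorem \ref{thm:sqp}.

\emph{Step 2: level curves.}
For a region $R$ of $Q$, let $d(R)$ be the least number of times a generic path from $a$ to $R$ crosses $Q$. Let $h$ be the value of $d$ at $b$. For $1\le i\le h$, the closed union of the regions with $d<i$ is connected. Take thin nested regular neighbourhoods of these sets, and let $\lambda_i$ be the boundary circle of the $i$-th one that separates $a$ from $b$. Let $\lambda_0$ and $\lambda_{h+1}$ be small circles around $a$ and $b$.

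For $1\le i\le h$, an edge of $Q$ can meet $\lambda_i$ only if $i$ is the smaller value of $d$ on its two sides, and then it does so at most twice. A shortest path from $a$ to $b$ crosses $Q$ at most $j-i$ times between $\lambda_i$ and $\lambda_j$.

If $\lambda_i<\lambda_j$ are both cuts, we call $I=[i,j]$ an \emph{interval}, and write $\sigma(I)$ and $\beta(I)$ for the invariants of $Q_I=Q[\lambda_i,\lambda_j]$. The interval is \emph{elementary} if no $\lambda_k$ with $i<k<j$ is a cut. We claim that
\begin{equation}\label{eq:elem}
\beta(I)\le600\,\sigma(I)+O(1)\qquad\text{for elementary } I.
\end{equation}

Let $n=c(Q_I)$. The annulus contains at most $2n+w$ edge segments, so $(j-i-1)w\le4n+2w$. Thus $Q_I$ can be closed by an overarc with $k\le4n/w+O(1)$ crossings.

Let $s_2$ and $s_3$ count the Seifert circles of $Q$ inside the annulus of degree $2$ and of degree at least $3$. Then $2s_2+3s_3\le2n$, and $s_2\le3n/4$ by Step 1. So $s(Q_I)\le11n/12+O(1)$. Adding the overarc creates $k$ crossings and at most $k$ further Seifert curves. Hence the Seifert graph of the closed diagram has first Betti number at least $n/12-O(1)$. Making the $k$ new crossings positive and applying Theorem \ref{thm:BDL} gives
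\[
\sigma(I)\ge\frac n{288}-\frac{8n}{w}-O(1)\ge\frac n{600}-O(1).
\]
Since $\beta(I)\le n$, this proves \eqref{eq:elem}.

\emph{Step 3: summation.}
Given a threshold $B$, any interval can be divided from the left into shortest possible intervals with $\beta\ge B$, called \emph{blocks}, and possibly a remainder with $\beta<B$. Splitting the last elementary interval off a block $J$ and using \eqref{eq:add} and \eqref{eq:elem}, we get
\begin{equation}\label{eq:block}
\beta(J)\le B+600\,\sigma(J)+O(1).
\end{equation}

Suppose that $\sigma(I)<2c_0$. Then all subintervals of $I$ have $\sigma\le S$ for an absolute constant $S$. Take $B$ and $N$ from Proposition \ref{prop:chain}, and divide $I$ with threshold $B$. There are fewer than $N$ blocks, so $\beta(I)$ is bounded by \eqref{eq:add} and \eqref{eq:block}. Thus there is an absolute constant $B_0$ such that $\beta(I)\ge B_0$ implies $\sigma(I)\ge2c_0$.

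Finally divide $[0,h+1]$ with threshold $B_0$. Every block $J$ has $\sigma(J)\ge2c_0$, and $\beta(J)+c_0=O(\sigma(J))$ by \eqref{eq:block}. By \eqref{eq:add},
\[
\sigma(Q)\ge\tfrac12\sum_J\sigma(J)-O(1),\qquad \beta(Q)\le\sum_J\bigl(\beta(J)+c_0\bigr)+O(1).
\]
This proves the theorem for knots.

Let $L$ be non-split with $r+1$ components. A positive open diagram of $L$ is connected, so smoothing $r$ of its crossings gives a w.s.a.p.\ knot $K$. Then $\beta(L)\le\beta(K)+r$ and $\sigma(K)\le\sigma(L)+r$, while $r\le\sigma(L)$ by Theorem \ref{thm:known}. So $\beta(L)=O(\sigma(L))$. The split factors of a w.s.a.p.\ link are w.s.a.p., and under split union $\sigma$ is additive and $\beta$ is subadditive. This gives the general case.
\end{proof}

\section{Concordance finiteness}\label{sec:conc}

Theorem \ref{thm:sig} bounds the genus within a concordance class. To control the diagrams we must also bound $m(Q)$.

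\begin{lemma}\label{lem:minimal}
Let $K$ be a w.s.a.p.\ knot of genus $g$. Among its positive open diagrams with fewest crossings, let $Q$ have the most Seifert circles. Then $c(Q)-s(Q)+1\le10g$.
\end{lemma}

\begin{proof}
We use the notation of Step 1 in Section \ref{sec:sqp}. Let $G$ be the graph whose vertices are $\tau$, the $C_i$ and the Seifert circles of $Q$, and whose edges are the crossings other than the $x_i$. Since $Q$ is reduced, its Seifert circles have degree at least $2$. We claim that each $C_i$ has degree at least $3$. Its degree is positive, as $K$ is a knot.

Let $\alpha$ be the arc of $C_i$ through $x_i$ between the neighbouring crossings. It is an underarc, so we may reroute it freely. If $C_i$ has degree $1$, we shrink $\alpha$ and lose crossings. If $C_i$ has degree $2$, we reroute $\alpha$ alongside the other arc $\alpha'$ of $C_i$. When the two crossings lie on the same side of $C_i$, this simply removes $x_i$. When they lie on opposite sides, it replaces $x_i$ by one crossing with $\alpha'$, which forms a bigon with each of them. If the new crossing is negative, a Reidemeister II move cancels it. If it is positive, then $C_i$ has become two circles and only $m-1$ of the $x_j$ remain, so $c$ is unchanged and $s$ increases by $2$. Every case contradicts the choice of $Q$.

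By Theorem \ref{thm:sqp}, $G$ has Euler characteristic $(s+m)-(c-m)=1-2g$. Hence $4g-2=\sum_v(\deg v-2)\ge m-2$. So $m\le4g$, and $c-s+1=2g+2m\le10g$.
\end{proof}

The rest is the twisting argument of \cite[Section 4]{BDL}, which extends a technique of Stoimenow and is also used in \cite[Section 10]{IS}.

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Suppose that infinitely many distinct w.s.a.p.\ knots $K_i$ are algebraically concordant. They have the same signature, so their genera are bounded by Theorem \ref{thm:sig}. There is also a transcendental $\omega$ on the unit circle, close to $1$, with $\sigma_\omega(K_i)=0$ for all $i$.

Choose diagrams $Q_i$ as in Lemma \ref{lem:minimal}. They are reduced and their Seifert graphs have bounded first Betti number, so they have boundedly many twist regions. Shorten each twist region with more than four crossings to three or four by removing full twists. Only finitely many diagrams arise. After passing to a subsequence, all $Q_i$ give the same diagram $Q_*$, and the length in $Q_i$ of one twist region tends to infinity. Smoothing a crossing of that region in $Q_*$ gives a two-component w.s.a.p.\ link $L_0$.

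The linking number of $L_0$ is the number of crossings at which the closed component passes over the arc. Suppose it is zero. Then no twist region with two or more crossings joins the two components, so it is also zero for the corresponding smoothing of $Q_i$. The loop of $Q_i$ at the smoothed crossing then lies under the rest of the diagram and can be pulled away as a connected summand. This gives a positive open diagram of $K_i$ with fewer crossings, which is impossible. Hence $\nabla_{L_0}\ne0$, and the Hermitian form defining $\sigma_\omega(L_0)$ is non-degenerate.

Let $K(N)$ be the closure of $Q_*$ with $N$ positive full twists added in this region. Its Seifert matrix is that of $L_0$ with one more row and column. Only the new diagonal entry depends on $N$, and it tends to $+\infty$. So $\sigma_\omega(K(N))=\sigma_\omega(L_0)+1\ge1$ for large $N$. But $K_i\ge K(N)$ for large $i$, which contradicts $\sigma_\omega(K_i)=0$.
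\end{proof}

\section{Questions and problems}

Theorem \ref{thm:sig} shows that in the w.s.a.p.\ case of \cite[Question 12.6]{IS} the coefficient of $c_-(D)$ can be taken to be zero. It does not determine the other coefficient.

\begin{question}
What is the best $\varepsilon$ in Theorem \ref{thm:sig}? Is it the same as the best constant for positive links?
\end{question}

Our results also leave open whether every w.s.a.p.\ link has a diagram whose negative crossings are consecutive on the overarc \cite[Question 12.2]{IS}.

\end{document}
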